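\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[superscript]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\boldsymbol{\alpha}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Higher-Level Bailey Lemma\\ for Arbitrary Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the terminating higher-level Bailey lemma of Schilling and Warnaar
from A$_1$ to every reduced irreducible root system, with one free parameter
for each simple root. In rank one this removes the restriction $a=q^{\ell}$ and
gives a level-$N$ Rogers--Selberg identity. Warnaar's non-terminating lemma of
type A is a limiting case.
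\end{abstract}

\section{The Higher-Level Bailey Lemma}

Bailey's method\cite{B} for proving identities of the Rogers--Ramanujan type
works with two pairs of sequences. Write
$(a)_k=(a;q)_k=\prod_{j\geq0}(1-aq^j)/(1-aq^{j+k})$ for $k\in\Z$. One calls
$(\alpha,\beta)$ a Bailey pair, and $(\gamma,\delta)$ a conjugate Bailey pair,
relative to $a$ if
\begin{equation}\label{pairs}
\beta_L=\sum_{k=0}^L\frac{\alpha_k}{(q)_{L-k}(aq)_{L+k}},\qquad
\gamma_L=\sum_{k=L}^{\infty}\frac{\delta_k}{(q)_{k-L}(aq)_{k+L}}.
\end{equation}
An interchange of sums then gives
\begin{equation}\label{transform}
\sum_{L\geq0}\alpha_L\gamma_L=\sum_{L\geq0}\beta_L\delta_L .
\end{equation}
Each conjugate pair thus turns every Bailey pair into a $q$-series identity.
The classical example depends on an integer $M\geq0$ and is valid for all $a$:
\begin{equation}\label{classical}
\gamma_L=\frac{a^Lq^{L^2}}{(q)_{M-L}(aq)_{M+L}},\qquad
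\delta_L=\frac{a^Lq^{L^2}}{(q)_{M-L}}.
\end{equation}

Schilling and Warnaar\cite{SW97,SW98} found an analogue of \eqref{classical}
for each level $N\geq1$. Let $C$ be the Cartan matrix of A$_{N-1}$, and let
$\vec e_j$ be the unit vectors of $\Z^{N-1}$, with $\vec e_0=\vec e_N=0$. Fix
$\vec u\in\Z_{\geq0}^{N-1}$ and $\sigma\in\{0,1\}$. For integers $A,B\geq0$ put
\begin{equation}\label{f}
f_{A,B}(z)=\sum_{\vec n\in\Z_{\geq0}^{N-1},\ \epsilon\in\Z}
z^{\epsilon}\,q^{\vec n\,C^{-1}(\vec n-\vec u)}
\prod_{j=1}^{N-1}\qbin{m_j+n_j}{n_j},
\end{equation}
where
\[
C\vec m=A\,\vec e_1+B\,\vec e_{N-1}+\vec u-2\vec n,\qquad
\epsilon=\frac{1}{2N}\Bigl(B-A+\sum_{j=1}^{N-1}j(2n_j-u_j)\Bigr)-\frac{\sigma}{2}.
\]
The Gaussian polynomial $\qbin{m+n}{n}$ is $(q)_{m+n}/((q)_m(q)_n)$ for
$m,n\geq0$, and zero otherwise.

\begin{lemma}[Schilling and Warnaar]\label{lemSW}
Let $M,\ell\geq0$ be integers with $\ell+\sigma N+\sum_jju_j$ even. Put
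\begin{equation}\label{SWpair}
\gamma_L=\frac{q^{L(L+\ell)/N}f_{M-L,M+L+\ell}(z)}{(q)_{M-L}(aq)_{M+L}},\qquad
\delta_L=\frac{q^{L(L+\ell)/N}f_{0,2L+\ell}(z)}{(q)_{M-L}}
\end{equation}
for $0\leq L\leq M$, and $\gamma_L=\delta_L=0$ for $L>M$. If $z=1$ and
$a=q^{\ell}$, this is a conjugate Bailey pair relative to $a$.
\end{lemma}

The main result of Ref.~\citen{SW97} is the case $\vec u=\vec e_\ell$,
$0\leq\ell\leq N$, $\sigma=\delta_{\ell,N}$. The general statement is
Corollary~1 of Ref.~\citen{SW98}. The same authors later gave a doubly bounded
refinement\cite{SW00} for $\vec u=0$, and pairs of fractional level\cite{SW02}
for $M=\infty$. In these results too, $a$ is an integer power of $q$.

The problem of passing to higher rank was raised in Ref.~\citen{SW97}, with the
Bailey lemma of Milne and Lilly\cite{ML} in mind. Progress came with a different
definition of a Bailey pair, based on supernomial coefficients. For that
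definition a level-$N$ lemma of type A was conjectured by Schilling and
Warnaar\cite{SW99} and proved by Warnaar.\cite{W04} It generalizes the case
$M=\infty$ of lemma~\ref{lemSW}. Terminating higher-rank analogues with free
parameters are known for the level-one pair \eqref{classical}; see for instance
Refs.~\citen{ML,ASW,FFJMM,DS}.

Theorem~\ref{main} below is a terminating identity in which the level, the root
system and the parameter $a$ are all arbitrary.

\section{The Bailey Kernel of a Root System}

Let $R$ be a reduced irreducible root system whose short roots have squared
length $2$. Its simple roots are $\rt_1,\dots,\rt_r$ and its Weyl group is $W$.
The weight and root lattices are $P$ and $Q$, the dominant weights form $P_+$,
and $Q_+=\sum_i\Z_{\geq0}\rt_i$. We write $\nu\leq\lambda$ if
$\lambda-\nu\in Q_+$. Coordinates on the two lattices are defined by
\[
m^{(i)}=(m,\rt_i^{\vee})\quad(m\in P),\qquad
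n=\sum_in^{[i]}\rt_i\quad(n\in Q).
\]
Scalars are formal Laurent series in a sufficiently high root of the
indeterminate $q$. We put $q_{\rt}=q^{|\rt|^2/2}$ and $q_i=q_{\rt_i}$.

We use two sets of formal exponentials, $x^{\xi}$ and $z^{\xi}$ ($\xi\in P$).
The free parameters will be $z_i=z^{\rt_i}$. The substitution $z\to zq^m$ means
$z^{\xi}\to z^{\xi}q^{(\xi,m)}$, so that $z_i\to z_iq_i^{m^{(i)}}$. For
$m\in P$ and $\lambda\in P_+$ let
\[
(qz)_m=\prod_{i=1}^r(q_iz_i;q_i)_{m^{(i)}},\qquad
(q)_{\lambda}=\prod_{i=1}^r(q_i;q_i)_{\lambda^{(i)}},\qquad
E=\prod_{i=1}^r(q_i;q_i)_{\infty}.
\]

Let $\bar g(x)=g(x^{-1})$, let CT be the constant term in $x$, and set
\[
\ip{f}{g}=\frac{E}{|W|}\,\mathrm{CT}\Bigl(f\bar g\prod_{\rt\in R}
(x^{\rt};q_{\rt})_{\infty}\Bigr).
\]
The $q$-Hermite (or $q$-Whittaker) polynomials $H_{\lambda}$, $\lambda\in P_+$,
are the Macdonald polynomials at $t=0$. They are orthogonal for this product,
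and $H_{\lambda}$ is the Weyl character $\chi_{\lambda}$ plus a combination of
the $\chi_{\nu}$ with $\nu<\lambda$. We take the following evaluations from
Cherednik\cite{Ch} and from Section~1 of Cherednik and Feigin.\cite{CF}

\begin{lemma}\label{lemCh}
Let $\Theta=E^{-1}\sum_{\xi\in P}q^{|\xi|^2/2}x^{\xi}$. For $\lambda,\mu\in P_+$,
\begin{equation}\label{Ch}
\ip{H_{\lambda}}{H_{\mu}}=\delta_{\lambda,\mu}\,(q)_{\lambda},\qquad
\ip{\Theta H_{\lambda}}{H_{\mu}}=q^{|\lambda-\mu|^2/2}.
\end{equation}
\end{lemma}

Multiplication by $H_{\lambda}$ acts on the index of $H_{\nu}$ as a $q$-Toda
difference operator.\cite{Ch} We need this known fact in the following form,
which is derived from \eqref{Ch} in section~\ref{secPieri}.

\begin{lemma}\label{lemPieri}
For $\lambda\in P_+$ there are unique Laurent polynomials $c^{\lambda}_{\xi}(z)$
in $z_1,\dots,z_r$, indexed by $\xi\in P$ and almost all zero, such that for all
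$\nu\in P_+$
\[
H_{\lambda}H_{\nu}=\sum_{\xi}c^{\lambda}_{\xi}(q^{\nu})H_{\nu+\xi},
\qquad c^{\lambda}_{\xi}(q^{\nu})=0\ \text{ if }\nu+\xi\notin P_+ .
\]
\end{lemma}

For $\lambda,\mu\in P_+$ and $\nu\in P$ we define the Bailey kernel of $R$ by
\begin{equation}\label{kernel}
K_{\lambda,\mu}^{\nu}(z)=
\frac{c^{\lambda}_{\mu-\nu}(zq^{\nu})}{(q)_{\lambda}\,(qz)_{\nu}}.
\end{equation}
Bailey pairs and conjugate Bailey pairs relative to $z$ are defined by
\[
\beta_{\nu}=\sum_{\lambda,\mu}K_{\lambda,\mu}^{\nu}\,\alpha_{\lambda,\mu},\qquad
\gamma_{\lambda,\mu}=\sum_{\nu}K_{\lambda,\mu}^{\nu}\,\delta_{\nu}.
\]
For finitely supported $\alpha$ they satisfy
$\sum\alpha_{\lambda,\mu}\gamma_{\lambda,\mu}=\sum\beta_{\nu}\delta_{\nu}$.

To see the connection with \eqref{pairs}, take $R={\rm A}_1$ and identify
$m\in P$ with the integer $m^{(1)}$. Rogers' linearization formula for the
continuous $q$-Hermite polynomials reads
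\[
H_{\lambda}H_{\nu}=\sum_{j=0}^{\lambda}\qbin{\lambda}{j}(q^{\nu};q^{-1})_j\,
H_{\nu+\lambda-2j}.
\]
Hence $c^{\lambda}_{\lambda-2j}(z)=\qbin{\lambda}{j}(z_1;q^{-1})_j$. With
$z_1=aq^{-\ell}$ this gives
\begin{equation}\label{K1}
K_{M-L,M+L+\ell}^{2k+\ell}(z)=
\frac{1}{(aq^{1-\ell})_{\ell}\,(q)_{M-k}}\cdot\frac{1}{(q)_{k-L}(aq)_{k+L}}
\qquad(L\leq k\leq M),
\end{equation}
and the kernel vanishes for all other $\nu$. Up to a constant this is the kernel
of \eqref{pairs}, together with the factor $1/(q)_{M-k}$ that makes
\eqref{classical} and \eqref{SWpair} terminate.

\section{A Higher-Level Lemma for Root Systems}

The role of the Gaussian polynomial is played by
\[
V(m,n)=\prod_{i=1}^r
\frac{(q_i^{m^{(i)}+1};q_i)_{n^{[i]}}}{(q_i;q_i)_{n^{[i]}}}
\qquad(m\in P,\ n\in Q_+),
\]
with $V(m,n)=0$ if $n\notin Q_+$. For dominant $m$ the $i$th factor is
$\qbin{m^{(i)}+n^{[i]}}{n^{[i]}}$ in base $q_i$.

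Fix $N\geq1$, weights $u_1,\dots,u_{N-1}\in P_+$ and $\sigma\in P$. To weights
$m_0,\dots,m_N$ we attach the $(m,n)$-system
\begin{equation}\label{mn}
d_j=m_j-m_{j-1},\qquad n_j=d_{j+1}-d_j+u_j .
\end{equation}
For $\lambda,\mu\in P_+$ put $m_0=\lambda$, $m_N=\mu$ and
\begin{equation}\label{F}
F_{\lambda,\mu}(z)=
\sum_{\substack{m_1,\dots,m_{N-1}\in P_+\\ d_N\in\sigma+Q}}
z^{d_N-\sigma}\,q^{\frac12(|d_1|^2+\dots+|d_N|^2)}\prod_{j=1}^{N-1}V(m_j,n_j).
\end{equation}
Solving \eqref{mn} gives
\begin{equation}\label{solve}
m_j=\frac{(N-j)\lambda+j\mu}{N}+\sum_{k=1}^{N-1}C^{-1}_{j,k}(u_k-n_k),\qquad
Nd_N=\mu-\lambda+\sum_{j=1}^{N-1}j(n_j-u_j).
\end{equation}
Let $\rho$ be the Weyl vector. The first relation bounds $(m_j,\rho)$ from
above, so \eqref{F} is a finite sum with non-negative coefficients.

For $\mu\notin P_+$ we define $F_{\lambda,\mu}$ by the same formula, with the
$m_j$ running over all of $P$. By the second relation in \eqref{solve} this is a
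formal Laurent series in $z_1,\dots,z_r$.

Our main result says that
$\gamma_{\lambda,\mu}=F_{\lambda,\mu}/((q)_{\lambda}(qz)_{\mu})$ and
$\delta_{\nu}=F_{0,\nu}$ form a conjugate Bailey pair.

\begin{theorem}\label{main}
Let $R$, $N$, $u_1,\dots,u_{N-1}$ and $\sigma$ be as above. For all
$\lambda,\mu\in P_+$,
\begin{equation}\label{mainz}
\frac{F_{\lambda,\mu}(z)}{(q)_{\lambda}(qz)_{\mu}}
=\sum_{\nu\in P}K_{\lambda,\mu}^{\nu}(z)\,F_{0,\nu}(z).
\end{equation}
The sum is finite, and its terms are rational functions of $z_1,\dots,z_r$ that
are regular at $z_1=\dots=z_r=1$. A term with $\nu^{(i)}<0$ vanishes at $z_i=1$.
In particular,
\begin{equation}\label{main1}
F_{\lambda,\mu}(1)=\sum_{\nu\in P_+}
\frac{\ip{H_{\lambda}H_{\nu}}{H_{\mu}}}{(q)_{\nu}}\,F_{0,\nu}(1).
\end{equation}
\end{theorem}

The proof is given in section~\ref{secproof}. To our knowledge the theorem is
new for $r\geq2$ and $N\geq2$, and so is its rank-one case with free $z$ for
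$N\geq3$. We begin with the latter.

\begin{corollary}\label{cora}
Let $M,\ell,\vec u,\sigma$ be as in lemma~\ref{lemSW}, and let $a$ be arbitrary.
With $z=aq^{-\ell}$, the sequences \eqref{SWpair} form a conjugate Bailey pair
relative to $a$.
\end{corollary}

\begin{proof}
For $R={\rm A}_1$ write weights as multiples of $\rt_1/2$, and the $n_j$ as
multiples of $\rt_1$. Then \eqref{mn} reads $d_{j+1}-d_j=2n_j-u_j$. With $m_0=A$
and $m_N=B$ this is the system in \eqref{f}, and \eqref{solve} gives
$\epsilon=(d_N-\sigma)/2$. If $\epsilon\in\Z$, all $d_j$ and $m_j$ are integers.
The exponent of $q$ in \eqref{F} is
\[
\tfrac14\sum_{j=1}^Nd_j^2=\frac{(B-A)^2}{4N}
+\tfrac14(2\vec n-\vec u)\,C^{-1}(2\vec n-\vec u).
\]
For $B-A=2L+\ell$ it follows that $F_{A,B}(z)=q^{L(L+\ell)/N}f_{A,B}(z_1)$, up
to a power of $q$ that depends only on $N$, $\ell$ and $\vec u$. Now insert
\eqref{K1} into \eqref{mainz} and cancel $(aq^{1-\ell})_{\ell}$.
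\end{proof}

Thus $a=q^{\ell}$ gives lemma~\ref{lemSW}, while $N=1$ gives all of
\eqref{classical}.

For an application take $\ell=\sigma=0$ and $\vec u=0$, and let $M\to\infty$.
We insert into \eqref{transform} the pair obtained from the unit Bailey pair by
$k\geq1$ steps along Andrews' Bailey chain.\cite{A} The result is
\begin{multline}\label{RS}
\frac{1}{(aq)_{\infty}}\sum_{L\geq0}(-1)^La^{kL}q^{(k+1/N)L^2+\binom L2}
\frac{(1-aq^{2L})(a)_L}{(1-a)(q)_L}
\sum_{\vec n,\ \epsilon\in\Z}
\frac{a^{\epsilon}q^{\vec n\,C^{-1}\vec n}}{(q)_{n_1}\cdots(q)_{n_{N-1}}}\\
=\sum_{L_1\geq\dots\geq L_k\geq0}
\frac{a^{L_2+\dots+L_k}\,q^{L_1^2/N+L_2^2+\dots+L_k^2}}
{(q)_{L_1-L_2}\cdots(q)_{L_{k-1}-L_k}(q)_{L_k}}\,f_{0,2L_1}(a),
\end{multline}
where $\epsilon=(L+\sum_jjn_j)/N$ on the left. For $N=k=1$ this is the
Rogers--Selberg identity. For $a=1$ it is the level-$N$ Andrews--Gordon identity
of Ref.~\citen{SW97}.

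The simplest example in higher rank is $N=2$, $u_1=0$. Put
$\Phi(\nu)=\sum q^{|n|^2/4}V(m,n)$, summed over $m\in P_+$ and $n\in Q_+$ with
$2m+n=\nu$. Adding \eqref{main1} over $\sigma\in P/Q$ gives
\begin{equation}\label{level2}
q^{|\lambda-\mu|^2/4}\,\Phi(\lambda+\mu)=\sum_{\nu\in P_+}
\frac{\ip{H_{\lambda}H_{\nu}}{H_{\mu}}}{(q)_{\nu}}\,q^{|\nu|^2/4}\,\Phi(\nu).
\end{equation}

We finally take the limit that corresponds to $M\to\infty$. Define
$S(\nu,\kappa)$ by $H_{\nu}=\sum_{\kappa}S(\nu,\kappa)x^{\kappa}$.

\begin{corollary}\label{corlim}
For $\kappa\in P$ let
\[
\gamma_{\kappa}=\frac1E\sum
\frac{q^{\frac12(|d_1|^2+\dots+|d_N|^2)}}
{\prod_{j=1}^{N-1}\prod_{i=1}^r(q_i;q_i)_{n_j^{[i]}}},
\]
summed over $d_1,\dots,d_N\in P$ with $\sum_jd_j=\kappa$, $d_N\in\sigma+Q$ and
$n_j=d_{j+1}-d_j+u_j\in Q_+$. Then
\begin{equation}\label{lim}
\gamma_{\kappa}=\sum_{\nu\in P_+}\frac{S(\nu,\kappa)}{(q)_{\nu}}\,F_{0,\nu}(1).
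\end{equation}
Hence, if the $\alpha_{\kappa}$ are power series in $q$ and
$\beta_{\nu}=\sum_{\kappa}S(\nu,\kappa)\alpha_{\kappa}/(q)_{\nu}$, then
$\sum_{\kappa}\alpha_{\kappa}\gamma_{\kappa}=\sum_{\nu}\beta_{\nu}F_{0,\nu}(1)$.
\end{corollary}

In type A the $S(\nu,\kappa)$ are the antisymmetric supernomials, and
corollary~\ref{corlim} is the integral-level lemma of
Refs.~\citen{SW99,W04} in different notation. In other types, \eqref{lim} with
$u_j=0$ is closely related to the spinon character formulas of Hatayama
\emph{et al.}\cite{HKOTY,HKOTT}

\section{Proofs}\label{secproof}

We first prove \eqref{mainz}, by induction on the level, for sums in which the
$m_j$ are unrestricted. We then show that the non-dominant $m_j$ cancel.

\subsection{Proof of lemma~\ref{lemPieri}}\label{secPieri}

Fix $\lambda\in P_+$. For $\nu\in P_+$ let $b_{\xi}(\nu)$ be the coefficient of
$H_{\nu+\xi}$ in $H_{\lambda}H_{\nu}$, and let $b'_{\xi}(\nu)$ be that of
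$H_{\nu-\xi}$ in $\bar H_{\lambda}H_{\nu}$. Either is zero when the index of $H$
is not dominant. Since $\ip{H_{\lambda}f}{g}=\ip{f}{\bar H_{\lambda}g}$,
\begin{equation}\label{adj}
b_{\xi}(\nu)\,(q)_{\nu+\xi}=b'_{\xi}(\nu+\xi)\,(q)_{\nu}
\qquad(\nu,\ \nu+\xi\in P_+).
\end{equation}
By triangularity, $b_{\xi}\neq0$ forces $\xi\leq\lambda$, and $b'_{\xi}\neq0$
forces $\xi\geq w_0\lambda$, where $w_0$ is the longest element of $W$. By
\eqref{adj} both therefore vanish outside the finite set
$\Xi=\{\xi:w_0\lambda\leq\xi\leq\lambda\}$.

Evaluate
$\ip{\Theta H_{\lambda}H_{\nu}}{H_{\mu}}=\ip{\Theta H_{\nu}}{\bar H_{\lambda}H_{\mu}}$
by \eqref{Ch} and divide by $q^{|\nu-\mu|^2/2}$. For $\mu,\nu\in P_+$ this gives
\[
\sum_{\xi\in\Xi}b_{\xi}(\nu)\,q^{|\xi|^2/2+(\xi,\nu-\mu)}
=\sum_{\zeta\in\Xi}b'_{\zeta}(\mu)\,q^{|\zeta|^2/2+(\zeta,\nu-\mu)} .
\]
As a function of $\mu$ the common value is a combination of the
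$q^{-(\xi,\mu)}$, and as a function of $\nu$ it is a combination of the
$q^{(\zeta,\nu)}$. Distinct characters of the monoid $P_+$ are linearly
independent. The common value is therefore
$\sum_{\xi,\zeta\in\Xi}t_{\xi,\zeta}\,q^{(\zeta,\nu)-(\xi,\mu)}$ for some
constants $t_{\xi,\zeta}$. Comparing coefficients, we find
$b_{\xi}(\nu)=c_{\xi}(q^{\nu})$ and $b'_{\zeta}(\mu)=c'_{\zeta}(q^{\mu})$, where
\begin{equation}\label{ct}
c_{\xi}(z)=q^{-|\xi|^2/2}\sum_{\zeta}t_{\xi,\zeta}\,z^{\zeta-\xi},\qquad
c'_{\zeta}(z)=q^{-|\zeta|^2/2}\sum_{\xi}t_{\xi,\zeta}\,z^{\zeta-\xi}.
\end{equation}
As $\zeta-\xi\in Q$, these are Laurent polynomials in the $z_i$. Such a
polynomial is determined by its values at $z=q^{\nu}$, with $\nu$ in any
translate of $P_+$. This proves the lemma, with $c^{\lambda}_{\xi}=c_{\xi}$.
\qed

\medskip
For the same reason, \eqref{adj} implies
$c_{\zeta}(z)(qz)_{\zeta}=c'_{\zeta}(zq^{\zeta})$ as rational functions.
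Replacing $z$ by $zq^{\mu-\zeta}$, we obtain
\begin{equation}\label{cc}
\frac{c'_{\zeta}(zq^{\mu})}{(qz)_{\mu}}
=\frac{c_{\zeta}(zq^{\mu-\zeta})}{(qz)_{\mu-\zeta}}\qquad(\mu\in P).
\end{equation}

\subsection{Induction on the level}

Extend $u_1,u_2,\dots$ to an infinite sequence in $P_+$. For $\lambda\in P_+$
and $\mu,\mu'\in P$ put $m_0=\lambda$, $m_N=\mu$, $m_{N+1}=\mu'$. With $d_j$ and
$n_j$ as in \eqref{mn}, define for $N\geq1$
\begin{align*}
G_N(\lambda,\mu)&=\sum_{m_1,\dots,m_{N-1}\in P}z^{d_N}\,
q^{\frac12(|d_1|^2+\dots+|d_N|^2)}\prod_{j=1}^{N-1}V(m_j,n_j),\\
Z_N(\lambda;\mu,\mu')&=\sum_{m_1,\dots,m_{N-1}\in P}
q^{\frac12(|d_1|^2+\dots+|d_N|^2)}\prod_{j=1}^{N}V(m_j,n_j),
\end{align*}
and let $Z_0(\lambda;\mu,\mu')=\delta_{\lambda,\mu}$. By \eqref{solve}, $G_N$
lies in the ring of formal series in $z$ supported on finitely many translates
of $Q_+$. In this ring every $(qz)_{\mu}$ is a unit. The sum $Z_N$ is finite,
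because \eqref{solve} at level $N+1$ fixes $\sum_{j\leq N}jn_j$.

The $q$-binomial theorem gives
$\sum_nV(\mu,n)z^n=\prod_i(z_i;q_i)_{\mu^{(i)}+1}^{-1}$ for every $\mu\in P$.
Together with the definitions this yields
\begin{align}
\sum_{\mu'\in P}Z_N(\lambda;\mu,\mu')\,z^{\mu'-\mu+u_N}
&=\frac{G_N(\lambda,\mu)}{(qz)_{\mu}\prod_i(1-z_i)}&&(N\geq1),\label{R1}\\
\sum_{l\in P}Z_N(\lambda;l,\mu)\,q^{|\mu-l|^2/2}z^{\mu-l}
&=G_{N+1}(\lambda,\mu)&&(N\geq0).\label{R2}
\end{align}

\begin{lemma}\label{lemG}
For $N\geq1$, $\lambda\in P_+$ and $\mu\in P$,
\begin{equation}\label{GN}
\frac{G_N(\lambda,\mu)}{(qz)_{\mu}}
=\sum_{\xi}c^{\lambda}_{\xi}(zq^{\mu-\xi})\,\frac{G_N(0,\mu-\xi)}{(qz)_{\mu-\xi}} .
\end{equation}
\end{lemma}

\begin{proof}
Consider also the statement that, for all $\mu,\mu'\in P$,
\begin{equation}\label{ZN}
Z_N(\lambda;\mu,\mu')=\sum_{\xi,\zeta}t_{\xi,\zeta}\,
q^{-|\xi|^2/2+(\zeta-\xi,\mu-\xi)}\,Z_N(0;\mu-\xi,\mu'-\zeta).
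\end{equation}
For $N=0$ it says $\delta_{\lambda,\mu}=c_{\mu}(q^0)$, which holds because
$H_0=1$. For $N\geq1$ it follows from \eqref{GN}: divide by $\prod_i(1-z_i)$,
use \eqref{ct} and \eqref{R1}, and take the coefficient of $z^{\mu'-\mu+u_N}$.

It remains to deduce \eqref{GN} at level $N+1$ from \eqref{ZN} at level $N$.
Insert \eqref{ZN} into \eqref{R2} and replace $l$ by $l+\xi$. The exponent of
$q$ becomes
\[
-\tfrac12|\xi|^2+(\zeta-\xi,l)+\tfrac12|\mu-\xi-l|^2
=-\tfrac12|\zeta|^2+(\zeta-\xi,\mu)+\tfrac12|\mu-\zeta-l|^2,
\]
and the power of $z$ becomes $z^{\zeta-\xi}z^{\mu-\zeta-l}$. Summing over $l$ by
\eqref{R2} and over $\xi$ by \eqref{ct}, we get
\[
G_{N+1}(\lambda,\mu)=\sum_{\zeta}c'_{\zeta}(zq^{\mu})\,G_{N+1}(0,\mu-\zeta).
\]
Now divide by $(qz)_{\mu}$ and apply \eqref{cc}.
\end{proof}

\subsection{A vanishing lemma}

Di Francesco and Kedem\cite{DK1} removed positivity restrictions from fermionic
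sums by using the polynomiality of the quantum $Q$-system, and Lin\cite{Lin}
treated the twisted cases. They also connected this system with the $q$-Toda
operators.\cite{DK2} We adapt their method. Only the A$_1$ system is needed,
provided that its solutions are allowed to multiply from both sides.

\begin{lemma}\label{lemA1}
Let $p=q_i^{1/2}$ and $N\geq1$. Fix integers $A\geq0$, $m_N<0\leq m_{N+1}$ and
$0\leq v_j\leq w_j$ $(1\leq j\leq N)$. For $n_1,\dots,n_N\in\Z_{\geq0}$ define
$m_{N-1},\dots,m_0$ by
\begin{equation}\label{rec}
m_{j-1}=2m_j-m_{j+1}+2n_j-w_j .
\end{equation}
Then, summing over those $n_1,\dots,n_N$ for which $m_0=A$,
\begin{equation}\label{zero}
\sum\ \prod_{j=1}^Np^{\frac12(m_j-m_{j-1})^2-v_jm_j}\,
\frac{(p^{2m_j+2};p^2)_{n_j}}{(p^2;p^2)_{n_j}}=0 .
\end{equation}
\end{lemma}

\begin{proof}
We work in the ring of series $\sum_{k\leq k_0}g_k(Y)X^k$, where the $g_k$ are
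Laurent polynomials and $YX=pXY$. Put $X_0=Y$ and $X_1=X$, and define $X_{-1}$
and $X_2,X_3,\dots$ by
\[
X_{j-1}X_{j+1}=pX_j^2-1\qquad(j\geq0).
\]
By induction, for $j\geq0$ the series $X_j$ has degree $j$ and a monomial as
leading coefficient, so it is invertible, and $X_jX_{j+1}=pX_{j+1}X_j$.

Let $\mathcal B$ be the algebra generated by $Y^{\pm1}$, $X$ and $X_{-1}$. For
$j\geq1$, both $(X_{j+1}+pX_{j-1})X_j^{-1}$ and $(X_j+pX_{j-2})X_{j-1}^{-1}$ are
equal to
\[
pX_{j-1}^{-1}X_j+pX_{j-1}X_j^{-1}-X_{j-1}^{-1}X_j^{-1}.
\]
Hence $X_{j+1}=(X+pX_{-1})Y^{-1}X_j-pX_{j-1}$, and every $X_j$ lies in
$\mathcal B$.

Both $XX_{-1}$ and $X_{-1}X$ are polynomials in $Y$. So $\mathcal B$ is spanned
by the elements $g(Y)X^k$ and $g(Y)X_{-1}^k$ with $k\geq0$. Moreover
$X_{-1}^k=\prod_{s=0}^{k-1}(p^{2s+1}Y^2-1)\,X^{-k}$. It follows that the
functional
\[
\phi\Bigl(\sum_kg_k(Y)X^k\Bigr)=g_{-A-1}(p^{-A-1/2})
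\]
vanishes on $\mathcal B$. Put $U_j(m,m')=X_j^{m'+1}X_{j+1}^{-m-1}$ and
\[
\Omega=X_1^{v_1}\cdots X_N^{v_N}\;U_N(m_N,m_{N+1})\;
X_N^{w_N-v_N}\cdots X_1^{w_1-v_1}.
\]
By hypothesis all exponents in $\Omega$ are non-negative, so $\phi(\Omega)=0$.

We now expand $\Omega$. For $j\geq1$ and $k\in\Z$,
\[
X_{j+1}^{-k}=p^{k^2}X_{j-1}^k\,X_j^{-2k}\,(pX_j^{-2};p^2)_k^{-1}.
\]
Indeed, this holds for $k=0$, and left multiplication by
$X_{j+1}^{-1}=(pX_j^2-1)^{-1}X_{j-1}$ changes $k$ into $k+1$ on both sides. By
the $q$-binomial theorem, with $m_{j-1}$ given by \eqref{rec},
\begin{multline*}
X_j^{v_j}\,U_j(m_j,m_{j+1})\,X_j^{w_j-v_j}\\
=\sum_{n_j\geq0}p^{(m_j+1)(m_j-m_{j+1}-v_j)+n_j}\,
\frac{(p^{2m_j+2};p^2)_{n_j}}{(p^2;p^2)_{n_j}}\,U_{j-1}(m_{j-1},m_j).
\end{multline*}
Apply this for $j=N,\dots,1$, ending with $U_0(m_0,m_1)=Y^{m_1+1}X^{-m_0-1}$.
Each power of $X$ occurs finitely often, because $m_0-2\sum_jjn_j$ is constant.
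Thus $\phi(\Omega)$ is the sum in \eqref{zero} with the exponent of $p$ replaced
by
\[
e=\sum_{j=1}^N\bigl((m_j+1)(m_j-m_{j+1}-v_j)+n_j\bigr)-(m_1+1)(A+\tfrac12).
\]
We have $2\sum_jn_j=A-m_1+m_{N+1}-m_N+\sum_jw_j$ and
\[
2\sum_{j=1}^Nm_j(m_j-m_{j+1})=\sum_{j=1}^N(m_j-m_{j+1})^2+m_1^2-m_{N+1}^2 .
\]
Hence $e$ differs from the exponent in \eqref{zero} by a quantity that depends
only on $A$, $m_N$, $m_{N+1}$ and the $v_j,w_j$.
\end{proof}

\begin{lemma}\label{lemvan}
Let $N\geq0$ and $\lambda\in P_+$. If $\mu^{(i)}<0\leq\mu'^{(i)}$ for some $i$,
then $Z_N(\lambda;\mu,\mu')=0$.
\end{lemma}

\begin{proof}
The case $N=0$ is clear. For $N\geq1$ view $Z_N$ as a sum over
$n_1,\dots,n_N\in Q_+$, where $m_{j-1}=2m_j-m_{j+1}+n_j-u_j$ and $m_0=\lambda$
is imposed. Fix all $n_j^{[k]}$ with $k\neq i$. We show that the sum over the
$n_j^{[i]}$ already vanishes.

Each $m_j$ is now fixed modulo $\Z\rt_i$. So
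$m_j=m_j^{\perp}+\frac12m_j^{(i)}\rt_i$, with $m_j^{\perp}$ fixed and orthogonal
to $\rt_i$. Unless the sum is empty, the condition $m_0=\lambda$ reduces to
$m_0^{(i)}=\lambda^{(i)}$. Put $h_k=-(\rt_k,\rt_i^{\vee})\in\Z_{\geq0}$ for
$k\neq i$. The integers $m_j^{(i)}$ and $n_j^{[i]}$ satisfy \eqref{rec} with
\[
w_j=u_j^{(i)}+\sum_{k\neq i}h_kn_j^{[k]}.
\]

Let $p=q_i^{1/2}$. Up to constant factors,
\[
q^{|d_j|^2/2}=p^{\frac12(m_j^{(i)}-m_{j-1}^{(i)})^2},\qquad
q_k^{m_j^{(k)}}=q^{(m_j,\rt_k)}=p^{-h_km_j^{(i)}}\quad(k\neq i).
\]
The $k$th factor of $V(m_j,n_j)$ is a polynomial of degree $n_j^{[k]}$ in
$q_k^{m_j^{(k)}}$. Since $u_j^{(i)}\geq0$, the product of the factors with
$k\neq i$ is therefore a fixed linear combination of the $p^{-v_jm_j^{(i)}}$
with $0\leq v_j\leq w_j$. So our sum is a linear combination of sums
\eqref{zero} with $A=\lambda^{(i)}$.
\end{proof}

\subsection{Proof of theorem~\ref{main}}

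Let $\mu\in P_+$. By \eqref{R2} and lemma~\ref{lemvan}, only dominant $m_{N-1}$
contribute to $G_N(\lambda,\mu)$. In the recursion
\[
Z_j(\lambda;m_j,m_{j+1})=\sum_{m_{j-1}\in P}
Z_{j-1}(\lambda;m_{j-1},m_j)\,q^{|d_j|^2/2}\,V(m_j,n_j)
\]
the same lemma shows that for dominant $m_j$ only dominant $m_{j-1}$ contribute.
Descending in $j$, we may restrict all $m_j$ in $G_N(\lambda,\mu)$ to $P_+$.

Consequently, for every $\mu\in P$, the series $z^{\sigma}F_{\lambda,\mu}(z)$ is
the part of $G_N(\lambda,\mu)$ with exponents in $\sigma+Q$. All other factors
in \eqref{GN} have exponents in $Q$. Taking this part of \eqref{GN} and dividing
by $(q)_{\lambda}$ gives \eqref{mainz}.

It remains to examine the individual terms. Let $\nu\in P$ and
$I=\{i:\nu^{(i)}<0\}$, and put
\[
\Psi=G_N(0,\nu)\prod_{i\in I}(z_i;q_i)^{-1}_{\nu^{(i)}+1}.
\]
The product over $I$ is a polynomial. We claim that each coordinate $\xi^{(i)}$
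is bounded above on the set of exponents $\xi$ of $\Psi$. Note that such a bound
is preserved under multiplication by a polynomial.

If $i\notin I$, then by \eqref{R2} and lemma~\ref{lemvan} the exponents of
$G_N(0,\nu)$ have the form $\nu-l$ with $l^{(i)}\geq0$. If $i\in I$, we use that
$\Psi$ is the series \eqref{R1}, for $\lambda=0$ and $\mu=\nu$, times the
polynomial $\prod_{k\notin I}(z_k;q_k)_{\nu^{(k)}+1}$. By lemma~\ref{lemvan}
the exponents of that series have the form $\mu'-\nu+u_N$ with $\mu'^{(i)}<0$.
This proves the claim.

On the other hand $(\xi,\rho)$ is bounded below on the exponents of $\Psi$,
since they lie in finitely many translates of $Q_+$. As $(\xi,\rho)$ is a
combination of the $\xi^{(i)}$ with positive coefficients, $\Psi$ is a Laurent
polynomial. The remaining assertions now follow from
\[
\frac{G_N(0,\nu)}{(qz)_{\nu}}
=\Psi\;\frac{\prod_{i\in I}(1-z_i)}{\prod_{i\notin I}(q_iz_i;q_i)_{\nu^{(i)}}},
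\]
on taking the part with exponents in $\sigma+Q$. For \eqref{main1} we also use
that
$c^{\lambda}_{\mu-\nu}(q^{\nu})=\ip{H_{\lambda}H_{\nu}}{H_{\mu}}/(q)_{\mu}$ when
$\nu\in P_+$.
\qed

\subsection{Proof of corollary~\ref{corlim}}

For $\mu=\lambda+\kappa$, equation \eqref{main1} can be written as
\begin{equation}\label{prelim}
\frac{F_{\lambda,\lambda+\kappa}(1)}{(q)_{\lambda+\kappa}}
=\sum_{\nu\in P_+}\frac{c^{\nu}_{\kappa}(q^{\lambda})}{(q)_{\nu}}\,F_{0,\nu}(1).
\end{equation}
We work modulo a fixed power $q^k$ and let all $\lambda^{(i)}\to\infty$. On the
left only finitely many $(d_1,\dots,d_N)$ matter. For each of them the $n_j$ are
fixed and all $m_j^{(i)}\to\infty$. Hence the left side tends to
$\gamma_{\kappa}$.

On the right, $F_{0,\nu}(1)=O(q^{|\nu|^2/2N})$ because
$N\sum_j|d_j|^2\geq|\nu|^2$. It therefore suffices to show that
$c^{\nu}_{\kappa}(q^{\lambda})$ lies in $\Z[[q]]$ and tends to $S(\nu,\kappa)$.
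We use the standard asymptotics of orthogonal polynomials with a factorized
weight.\cite{vD}

Let $\psi=\prod_{\rt>0}(q_{\rt}x^{-\rt};q_{\rt})_{\infty}$. Then
$\ip{f}{g}=E\,\ip{\psi\bar\psi f}{g}_0$, where the Weyl characters are
orthonormal for $\ip{\cdot}{\cdot}_0$. Their Gram matrix for
$\ip{\cdot}{\cdot}$ thus has entries in $\Z[[q]]$ and is the identity modulo
$q$. So the coefficients and the structure constants of the $H_{\lambda}$ lie in
$\Z[[q]]$. Moreover $H_{\lambda}$ is determined modulo $q^k$ by triangularity
and by orthogonality modulo $q^k$ to the $\chi_{\eta}$ with $\eta<\lambda$.

Define $\chi_{\xi}$ for all $\xi\in P$ by Weyl's formula. The linear map
$\pi:x^{\xi}\mapsto\chi_{\xi}$ commutes with multiplication by $W$-invariants.
Modulo $q^k$, both $\psi$ and $1/\psi$ are polynomials in the $x^{-\rt_i}$ with
constant term $1$. For large $\lambda^{(i)}$ it follows that
$\pi(x^{\lambda}/\psi)$ is $\chi_{\lambda}$ plus lower characters, while
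$\psi\bar\psi\,\pi(x^{\lambda}/\psi)=\pi(x^{\lambda}\bar\psi)$ contains only
$\chi_{\eta}$ with dominant $\eta\geq\lambda$. Hence
$H_{\lambda}\equiv\pi(x^{\lambda}/\psi)$. For fixed $\nu$ and large
$\lambda^{(i)}$ we conclude that
\[
H_{\nu}H_{\lambda}\equiv\pi(H_{\nu}x^{\lambda}/\psi)
\equiv\sum_{\kappa}S(\nu,\kappa)H_{\lambda+\kappa}\pmod{q^k}.
\]
This proves \eqref{lim}. The last assertion follows by an interchange of sums,
which the bound on $F_{0,\nu}(1)$ justifies.
\qed

\section{Discussion}

We have read the Bailey kernel as a linearization coefficient of $q$-Hermite
polynomials. The higher-level lemma then extends, in terminating form and with
free parameters, to all reduced irreducible root systems. A few comments on the
scope of the result follow.

\begin{itemize}
\item
When all $n_j^{[i]}\to\infty$, as happens for large $u_j$, the factor
$V(m_j,n_j)$ becomes $1/(q)_{m_j}$. At $z=1$ the sums \eqref{F} then turn into
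those of Cherednik and Feigin\cite{CF} for products of $N$ level-one theta
functions.

\item
Schilling and Warnaar\cite{SW97} suggested that the level-2 models of types D
and E should lead to further Bailey lemmas. For simply laced $R$ the function
$\Phi$ in \eqref{level2} is a level-2 fermionic polynomial of type $R$. So these
polynomials do give conjugate pairs, although for the kernel \eqref{kernel}
rather than that of \eqref{pairs}.

\item
For $R$ of type B, C, F or G, the bases $q_i$ are those of the twisted affine
root system. The untwisted systems have different $(m,n)$-systems\cite{HKOTY}
and are not treated here.

\item
Our kernel extends the supernomial kernel of Refs.~\citen{SW99,W04}, and not
that of Milne and Lilly. We have no level-$N$ lemma for the latter, and we have
not incorporated Bailey's parameters $\rho_1,\rho_2$. The results of
Refs.~\citen{SW00,SW02} go in other directions and are not special cases of
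theorem~\ref{main}.
\end{itemize}

\end{document}
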